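\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\sys}{\operatorname{sys}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\HH}{\mathbb H}
\newcommand{\sss}{\smallsetminus}

\newcommand{\Unbounded}{For every closed, orientable $3$--manifold $M$ and every $r>0$, some hyperbolic link $L\subset M$ has $\sys_e(L)>r$.}
\newcommand{\Reduction}{For each $n\geq 1$ there is a constant $R(n)$ such that, whenever $\rank(\pi_1(M))=n$, every hyperbolic link $L\subset M$ with $\sys_e(L)>R(n)$ is filling.}

\title{Filling links and thrice-punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

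\begin{document}

\begin{abstract}
We give a short proof of the theorems of Leininger and Wu that every closed, orientable $3$--manifold contains hyperbolic links of arbitrarily large essential systole, and hence hyperbolic filling links. The proof works with any fine triangulation of bounded edge degree, and it reduces the length estimate to counting disjoint horoballs.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable $3$--manifold. We call a link $L\subset M$ \emph{hyperbolic} when its complement carries a complete hyperbolic metric of finite volume. This metric is unique, and it always has a short closed geodesic. Adams and Reid \cite{AR} gave a universal bound for the length of the shortest one when $M$ is not hyperbolic, and Lakeland and Leininger \cite{LL} bounded it in terms of the volume of $M$ in the remaining case.

Leininger and Wu \cite{LW} showed that these bounds disappear if one ignores the loops that die in $M$. Call a loop \emph{essential} if it is not null-homotopic in $M$. The \emph{essential systole} of $L$ is
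\[ \sys_e(L)=\inf\{\ell(\gamma)\mid \gamma \text{ is an essential loop in } M\sss L\}, \]
where $\ell$ is hyperbolic length and $\inf\emptyset=\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{LW}}]\label{thm:systole}
\Unbounded
\end{theorem}

Their application was to a problem of Freedman and Krushkal \cite{FK}. An \emph{$L$--relative $1$--spine} is a map $f\colon\Gamma\to M\sss L$ from a connected graph such that $\pi_1(\Gamma)$ has the same rank as $\pi_1(M)$ and maps onto it. The link $L$ is \emph{filling} if every such $f$ is injective on fundamental groups. Freedman and Krushkal asked whether filling links always exist. Leininger and Reid settled the case of rank $2$ in the appendix to \cite{FK}, and Stagner \cite{St} settled rank $3$. The general answer is as follows.

\begin{theorem}[{\cite[Theorem 1.5]{LW}}]\label{thm:main}
There is a hyperbolic filling link in every closed, orientable $3$--manifold.
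\end{theorem}

The two statements are connected by a consequence of work of Kapovich and Weidmann \cite{KW}.

\begin{theorem}[{\cite[Theorem 1.6]{LW}}]\label{thm:reduction}
\Reduction
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:systole} and~\ref{thm:reduction}]
Let $n=\rank(\pi_1(M))$. If $n\geq1$, apply Theorem~\ref{thm:systole} with $r=R(n)$. If $n=0$, every link is filling, so any $r$ will do.
\end{proof}

The difficulty lies in Theorem~\ref{thm:systole}. The proof in \cite{LW} starts from the special triangulations of Cooper and Thurston \cite{CT} and builds a singular $\mathrm{CAT}(-1)$ metric on a link complement. It finds three families of totally geodesic surfaces in that metric, pleats them in the true hyperbolic metric, and ends with a case analysis of their thin parts. For the filling property alone, the last two steps can be skipped \cite[\S4]{LW}. The sequel \cite{LW2}, which produces filling knots, starts from the same construction.

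Our proof uses none of these steps. We add enough components to the link that the only surfaces we need are disks and thrice-punctured spheres. The latter are rigid, so we can work in the true hyperbolic metric throughout.

\bigskip

\noindent
{\bf Outline and idea of the proof.}
Section~\ref{S:geometry} collects the hyperbolic geometry we need and proves Theorem~\ref{thm:reduction}. Section~\ref{S:links} proves Theorem~\ref{thm:systole}. From a fine triangulation we build a link with small components. Its complement is cut into small pieces by the cusps, some totally geodesic thrice-punctured spheres, and some disks with boundedly many sides. A thrice-punctured sphere stays close to its cusps, and so does each disk once it is straightened. An essential loop is large in $M$, so it must pass close to many different cusps. A short loop cannot do this, because only boundedly many disjoint horoballs meet a ball of given radius.

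\bigskip

\noindent
{\bf Sources of the ideas.}
The proof of Theorem~\ref{thm:reduction} is that of \cite{LW}, and we include it for completeness. The links of \cite{LW} have a component in each face of a triangulation and a component around each edge. Ours follow this pattern, with extra circles added. The final appeal to a volume count also comes from \cite{LW}. Gluing right-angled ideal polyhedra along triangles is familiar from the work of Costantino, Frigerio, Martelli and Petronio \cite{CFMP} and from fully augmented links \cite[Chapter~7]{Pu}. Cutting and pasting along thrice-punctured spheres is due to Adams \cite{Ad}.

\section{Hyperbolic geometry and filling}\label{S:geometry}

All hyperbolic $3$--manifolds below are orientable, complete and of finite volume. We refer to a thrice-punctured sphere as a \emph{pair of pants}. It has a unique complete hyperbolic structure of finite area, and every homeomorphism between two hyperbolic pairs of pants is isotopic to an isometry.

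\subsection{Cusps and disks}

Let $L\subset M$ be a hyperbolic link and write $N=M\sss L$. Fix $\mu>0$ smaller than the Margulis constant of $\HH^3$. For each maximal parabolic subgroup of $\pi_1(N)$, the points moved at most $\mu$ by some nontrivial element of it form a horoball. By the Margulis Lemma these horoballs are pairwise disjoint. They project to one \emph{standard cusp} in $N$ for each component of $L$.

\begin{lemma}\label{lem:cusps}
There is a universal constant $c_0$ for which the following hold.
\begin{enumerate}
\item Each point of a properly embedded, totally geodesic pair of pants $P\subset N$ is within $c_0$ of a standard cusp that contains an end of $P$.
\item For any $c>0$, a loop of length $\ell$ in $N$ comes within $c$ of at most $e^{2(\ell+c+2)}$ standard cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point of $P$ lying on a loop of length at most $\mu$ around a puncture is in the corresponding standard cusp. The other points form a bounded subset of $P$, and all pairs of pants are isometric.

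(2) Lift the loop to a path starting at $o\in\HH^3$. Each cusp in question lifts to a horoball meeting the ball $B(o,\ell+c)$, and this horoball contains a unit ball inside $B(o,\ell+c+2)$. These unit balls are disjoint. A ball of radius $s$ has volume $\pi(\sinh 2s-2s)$, which is less than $\frac{\pi}{2}e^{2s}$ for all $s$ and greater than $\frac\pi2$ for $s=1$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose a loop $\lambda$ in $\HH^3$ is a concatenation of at most $m$ paths, each lying in a convex set. Then $\lambda$ bounds a singular disk in the $m$--neighborhood of the union of these sets.
\end{lemma}

\begin{proof}
Take the geodesic cone on $\lambda$ from its initial point $o$. Any $y\in\lambda$ is joined to $o$ by a broken geodesic with at most $m$ segments, each in one of the convex sets. A side of a triangle in $\HH^3$ lies within $1$ of the other two sides. By induction, $[o,y]$ lies within $m$ of the broken geodesic.
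\end{proof}

The next lemma is a variant of the usual proof that a map of degree one is surjective on fundamental groups.

\begin{lemma}\label{lem:degree}
Let $h\colon N\to N$ be homotopic to the identity by a compactly supported homotopy, and let $\gamma$ be an essential loop in $N$. Then there is an essential loop $\gamma'$ in $N$ such that $h(\gamma')$ lies in the $1$--neighborhood of $\gamma$.
\end{lemma}

\begin{proof}
Perturb $\gamma$ and $h$, each by less than $\frac12$, so that $\gamma$ is smooth and embedded and $h$ is smooth and transverse to $\gamma$. Then $h^{-1}(\gamma)$ is a finite union of oriented loops $\gamma_j$. They map to $\gamma$ with degrees $a_j$ satisfying $\sum a_j=\deg h=1$. Since $h$ is homotopic to the identity, $\gamma_j$ is freely homotopic to $\gamma^{a_j}$. If no $\gamma_j$ were essential, then every $\gamma^{a_j}$ would be trivial in $\pi_1(M)$, and so would their product $\gamma$. Take $\gamma'$ to be an essential $\gamma_j$.
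\end{proof}

\subsection{Polyhedra and geodesic boundary}

We use two classical existence theorems. The first is a form of the circle packing theorem; see \cite[Chapter~13]{ThNotes} or \cite[Chapter~7]{Pu}.

\begin{theorem}[Koebe, Andreev, Thurston]\label{thm:packing}
Take a $3$--ball whose boundary is simplicially triangulated. Truncate its vertices and delete what remains of the original edges. The result can be realized as a right-angled ideal polyhedron in $\HH^3$, with one ideal vertex for each deleted edge. Its faces are the truncation faces and one ideal triangle for each original triangle.
\end{theorem}

The planes bounding this polyhedron come from a circle packing whose nerve is the triangulation, together with the circles through the three points of tangency around each interstice. The second theorem is a standard case of the Hyperbolization Theorem \cite{Th82,Mo,Ka}.

\begin{theorem}[Thurston]\label{thm:pinch}
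Let $Y$ be a hyperbolic $3$--manifold with totally geodesic boundary. Let $C\subset\partial Y$ be a union of disjoint simple closed curves that cuts $\partial Y$ into three or more pairs of pants. Then $Y\sss C$ also has a hyperbolic metric with totally geodesic boundary.
\end{theorem}

To match this with the usual formulation, note that the curves of $C$ are isotopic to disjoint simple closed geodesics of $Y$. Adding them to the cusps of $Y$ therefore gives a pared manifold. Thurston's theorem uniformizes it by a geometrically finite Kleinian group, whose convex core is homeomorphic to $Y\sss C$. The boundary of the core is totally geodesic because a pair of pants carries no compactly supported bending lamination.

\subsection{From essential systole to filling}

Two $n$--tuples in a group are \emph{Nielsen equivalent} if they are related by a sequence of moves that permute the entries, invert an entry, or multiply an entry by a different one. Equivalent tuples generate the same subgroup.

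\begin{theorem}[Kapovich--Weidmann \cite{KW}]\label{thm:KW}
For each $n\geq1$ there is a constant $R(n)$ such that any $n$--tuple of isometries of $\HH^3$ either is a basis of a free group, or is Nielsen equivalent to a tuple whose first entry moves some point less than $R(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $f$ be an $L$--relative $1$--spine, and let $g_1,\dots,g_n\in\pi_1(M\sss L)$ be the images of a basis of $\pi_1(\Gamma)$. Suppose this tuple is Nielsen equivalent to $(g_1',\dots,g_n')$, where $g_1'$ moves some point less than $R(n)$. Then $g_1'$ is represented by a loop shorter than $\sys_e(L)$, so it is trivial in $\pi_1(M)$. The images of $g_2',\dots,g_n'$ then generate $\pi_1(M)$, which is impossible in rank $n$. By Theorem~\ref{thm:KW}, the $g_i$ are a basis of a free group, so $f_*$ is injective.
\end{proof}

\section{Links whose essential loops are long}\label{S:links}

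It remains to establish the first theorem of the introduction.

\medskip
\noindent
{\bf Theorem~\ref{thm:systole}.} {\em \Unbounded}

\subsection{Fine triangulations}

Fix a simplicial triangulation of $M$, and give $M$ the path metric in which its tetrahedra are regular Euclidean with unit sides. Diameters will always refer to this metric. Choose $\delta>0$ so that every essential loop has diameter at least $\delta$. The \emph{degree} of an edge in a triangulation is the number of tetrahedra containing it.

\begin{lemma}\label{lem:fine}
There is a number $d_0$ such that, for every $\varepsilon>0$, the fixed triangulation has a linear subdivision $\tau$ whose simplices have diameter less than $\varepsilon$ and whose edges have degree at most $d_0$.
\end{lemma}

\begin{proof}
Use the edgewise subdivision \cite{EG}. Order the vertices of $M$, and identify each tetrahedron with $\{0\leq x_1\leq x_2\leq x_3\leq k\}$ by the affine map that respects the order. Cut it along the planes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$. These subdivisions agree on common faces, and the new simplices have diameter at most $2/k$ in $M$. A new edge lies in at most six new tetrahedra inside each old one, so we may take $d_0$ to be six times the number of old tetrahedra.
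\end{proof}

From now on, $\tau$ is such a subdivision, with $\varepsilon<\delta$.

\subsection{A manifold with geodesic boundary}

The midpoints of the edges of $\tau$ span triangles of two kinds, shown in Figure~\ref{fig:pieces}. There is a \emph{middle triangle} in each face, and there are four \emph{corner triangles} in each tetrahedron, each cutting off a vertex. These triangles divide $M$ into \emph{cells} of diameter less than $\varepsilon$: an octahedron in each tetrahedron, and a half-size copy of the star of each vertex. Every cell is a ball with simplicially triangulated boundary. Let $G$ be the graph formed by the sides of the triangles. Each edge of $G$ is a side of exactly one middle triangle.

\begin{figure}[ht]
\begin{tikzpicture}
\fill[blue!15] (1.3,-.25)--(2.1,1.05)--(.8,1.3)--cycle;
\fill[orange!35] (.8,1.3)--(2.1,1.05)--(2.6,1.65)--cycle;
\draw[gray] (0,0)--(2.6,-.5)--(3.6,.7)--(1.6,2.6)--cycle;
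\draw[gray] (2.6,-.5)--(1.6,2.6);
\draw[gray,dashed] (0,0)--(3.6,.7);
\draw[thick] (1.3,-.25)--(2.1,1.05)--(.8,1.3)--cycle;
\draw[thick] (3.1,.1)--(2.6,1.65)--(2.1,1.05)--cycle;
\draw[thick,dotted] (1.8,.35)--(2.6,1.65)--(.8,1.3)--cycle;
\draw[thick,dotted] (1.3,-.25)--(3.1,.1)--(1.8,.35)--cycle;
\begin{scope}[shift={(6,1)}]
\filldraw[thick,fill=gray!12] (1.25,0) ellipse (2 and 1.05);
\draw[thick] (.95,0) ellipse (1.55 and .8);
\draw[thick] (.65,0) ellipse (1.1 and .55);
\draw[thick] (.35,0) ellipse (.65 and .3);
\foreach \x in {0,.7,1.4,2.1,2.8} \fill (\x,0) circle (.06);
\end{scope}
\end{tikzpicture}
\caption{{\bf Left:} The graph $G$ in one tetrahedron, with a middle triangle and a corner triangle shaded. {\bf Right:} The intersection of $L_\tau$ with the disk $D_e$, for an edge $e$ of degree $5$.}
\label{fig:pieces}
\end{figure}

For each edge $e$ of $\tau$, let $B_e$ be a very small ball about its midpoint, and set
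\[ Y=M\sss\Big(G\cup\bigcup_e \operatorname{int}B_e\Big). \]
The boundary of $Y$ is the union of the punctured spheres $\partial B_e\sss G$.

\begin{lemma}\label{lem:Y}
The manifold $Y$ has a hyperbolic metric with totally geodesic boundary.
\end{lemma}

\begin{proof}
Each cell meets $Y$ in a polyhedron of the kind described in Theorem~\ref{thm:packing}. These polyhedra are glued along ideal triangles, so the gluings can be made by isometries. Every edge of a polyhedron separates one of these triangles from a truncation face. After gluing, it therefore lies in $\partial Y$, where two right angles add up to $\pi$. Thus the boundary is totally geodesic.

A horospherical section at an ideal vertex is a rectangle with two opposite sides in the glued triangles. Choose the sections so that all these sides have the same small length. The rectangles then fit together into annuli, so the metric is complete.
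\end{proof}

\subsection{The link}

Let $e$ be an edge of degree $d\geq3$. Picture $B_e$ as a round ball with $e$ as its vertical axis, and let $D_e$ be its equatorial disk. The triangles meet $\partial B_e$ in the edges of a prism over a $d$--gon. The vertices of this prism are the points of $G\cap\partial B_e$. There are $d$ of them in the upper hemisphere, and the others are their mirror images in the lower one. Two mirror points lie on the boundary of the same middle triangle.

Draw the following disjoint curves on $\partial B_e\sss G$:
\begin{enumerate}
\item the equator;
\item $d-2$ nested circles in the upper hemisphere, enclosing $2,3,\dots,d-1$ of the upper points;
\item the mirror images of these circles.
\end{enumerate}
We make them transverse to the prism, and we use the same picture for all edges of the same degree. Let $C$ be the union of these curves over all $e$. It cuts $\partial Y$ into pairs of pants, $2d-2$ of them on $\partial B_e$.

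Now flatten the balls. That is, take a map $q\colon M\to M$ that projects each $B_e$ vertically onto $D_e$, sends $M\sss\bigcup B_e$ homeomorphically onto $M\sss\bigcup D_e$, and is the identity outside slightly larger balls. Define
\[ L_\tau=q\Big(C\cup\big(G\sss\bigcup_e\operatorname{int}B_e\big)\Big), \qquad N=M\sss L_\tau. \]
Then $L_\tau$ is a link. The boundary of each middle triangle gives one component, which pierces three of the disks. The other components are the $d-1$ circles in each $D_e$, shown in Figure~\ref{fig:pieces}. Let $\mathcal P$ be the set of all components of the surfaces $D_e\sss L_\tau$. These are disjoint pairs of pants.

\begin{proposition}\label{prop:hyperbolic}
The link $L_\tau$ is hyperbolic, and the hyperbolic metric on $N$ can be chosen so that every $P\in\mathcal P$ is totally geodesic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Y} and Theorem~\ref{thm:pinch}, the manifold $Y\sss C$ has a hyperbolic metric whose boundary consists of totally geodesic pairs of pants. The map $q$ exhibits $N$ as the result of gluing each of these to its mirror image. After adjusting the metric by an isotopy, we may assume that the gluing maps are isometries.

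A horospherical section of a cusp of $Y\sss C$ is a flat annulus with geodesic boundary. Choose the sections to have the same small circumference. They then fit together into tori, so the metric on $N$ is complete.
\end{proof}

Take thin tubular neighborhoods of the components of $L_\tau$. With their cores removed, we call them \emph{tubes}, and we choose them thin enough to lie in the standard cusps. Let $Z\subset N$ be the union of the tubes and the members of $\mathcal P$.

Let $\sigma$ be a middle or corner triangle. Remove from $\sigma$ its three corners in the balls, a collar of each side, and a half-disk about each point of $\sigma\cap C$. What is left is a disk, and $q$ maps it to a $2$--cell attached to $Z$. Let $X$ be the union of $Z$ and these $2$--cells. It has two properties.
\begin{enumerate}
\item[(A)] \emph{The attaching loop of each $2$--cell is a concatenation of at most $m$ paths, each in one tube or one member of $\mathcal P$. Here $m$ depends only on $d_0$.}
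\item[(B)] \emph{The components of $L_\tau$, the tubes, the members of $\mathcal P$, the $2$--cells, and the components of $N\sss X$ all have diameter less than $\varepsilon$ in $M$.}
\end{enumerate}
For (A), the number of paths is $2(3+|\sigma\cap C|)$. This is bounded in terms of $d_0$, since $C$ was drawn from one picture for each degree. For (B), each of the sets listed lies in the $q$--image of a single cell, or in a thin neighborhood of such an image. So (B) holds once the balls and tubes are small enough.

\subsection{Proof of Theorem~\ref{thm:systole}}

Set $c=m+c_0+1$. This constant does not depend on $\varepsilon$, so the theorem follows from the next estimate by taking $\varepsilon$ small.

\begin{proposition}\label{prop:estimate}
The link $L_\tau$ satisfies
\[ \sys_e(L_\tau)\geq \frac12\log\frac{\delta}{7\varepsilon}-c-2. \]
\end{proposition}

\begin{proof}
We first straighten the $2$--cells. The attaching loop of a $2$--cell lifts to a loop in $\HH^3$. By (A) and Proposition~\ref{prop:hyperbolic}, this lift consists of at most $m$ paths, each in a geodesic plane covering a member of $\mathcal P$ or in a horoball covering a standard cusp. Planes and horoballs are convex. Since $\HH^3$ is contractible, we can homotope the $2$--cell, relative to its boundary, to the projection of the disk given by Lemma~\ref{lem:cone}.

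Do this for every $2$--cell, keeping $Z$ fixed, and extend the homotopy over $N$. It has compact support because $Z$ contains the tubes. It ends at a map $h\colon N\to N$ with the following property.
\begin{enumerate}
\item[($*$)] \emph{For each $x\in X$ there is a component $J$ of $L_\tau$ such that $x$ is within $2\varepsilon$ of $J$ in $M$, and $h(x)$ is within hyperbolic distance $m+c_0$ of the standard cusp of $J$.}
\end{enumerate}
Indeed, if $x\in Z$, then $h(x)=x$, and ($*$) follows from Lemma~\ref{lem:cusps}(1) and (B). If $x$ is in a $2$--cell, then $h(x)$ is within $m$ of either a member of $\mathcal P$ that meets the $2$--cell, or a standard cusp whose tube meets the $2$--cell. Again Lemma~\ref{lem:cusps}(1) and (B) give ($*$).

Now let $\gamma$ be an essential loop in $N$ of length $\ell$. Let $J_1,\dots,J_n$ be the components of $L_\tau$ whose standard cusps come within $c$ of $\gamma$. By Lemma~\ref{lem:cusps}(2),
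\[ n\leq e^{2(\ell+c+2)}. \]
Lemma~\ref{lem:degree} provides an essential loop $\gamma'$ with $h(\gamma')$ in the $1$--neighborhood of $\gamma$. By ($*$), every point of $\gamma'\cap X$ is within $2\varepsilon$ of some $J_i$ in $M$.

Since $\diam\gamma'\geq\delta>\varepsilon$, property (B) shows that $\gamma'$ does not lie in a single component of $N\sss X$. Hence, by (B) again, every point of $\gamma'$ is within $\varepsilon$ of $\gamma'\cap X$. The connected set $\gamma'$ is therefore covered by the $3\varepsilon$--neighborhoods of $J_1,\dots,J_n$, each of diameter at most $7\varepsilon$. It follows that
\[ \delta\leq\diam\gamma'\leq 7\varepsilon n\leq 7\varepsilon\, e^{2(\ell+c+2)}, \]
and solving for $\ell$ gives the estimate.
\end{proof}

\section{Concluding remarks}

The bound on edge degrees was used only to bound the number $m$ in (A), and we placed no condition on the links of vertices. The argument is also effective. If $\tau_k$ is the $k$th edgewise subdivision of the fixed triangulation, then Proposition~\ref{prop:estimate} gives
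\[ \sys_e(L_{\tau_k})\geq\tfrac12\log k-A \]
for all large $k$, where $A$ does not depend on $k$.

As observed in \cite{LW}, following a suggestion of Biringer, the proof of Theorem~\ref{thm:reduction} uses only that the image of $\pi_1(\Gamma)$ in $\pi_1(M)$ has the same rank as $\pi_1(\Gamma)$. So for any $n$ and all large $k$, the link $L_{\tau_k}$ is also full rank--$n$ filling in the sense of that paper.

\subsection{A question}
The logarithm in our bound comes from the exponential volume growth of $\HH^3$, whereas the number of tetrahedra of $\tau_k$ that an essential loop must meet grows linearly in $k$.

\begin{question}
If $\pi_1(M)$ is nontrivial, does $\sys_e(L_{\tau_k})$ grow linearly in $k$?
\end{question}

\end{document}
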